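\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Projections onto bounded densities]{On metric projections onto bounded densities in $p$-Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adve and M\'esz\'aros asked whether the metric projection onto the probability densities bounded by one is nonexpansive in the Wasserstein distance $W_p$. For $p=2$ this was recently proved by Han and Zhu. We settle all other $p\in(1,\infty)$: in every dimension, the projection is not even Lipschitz. We also show that on $\R^d$ it is H\"older continuous with exponent $1/\max\{2,p\}$. This follows from a variational inequality with optimal exponent, whose proof uses only the uniform monotonicity of the duality mapping. It therefore extends to all norms with a modulus of uniform convexity of power type, smooth or not.
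\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, let $\|\cdot\|$ be a norm on $\R^d$, and let $\Omega\subset\R^d$ be a closed convex set of volume greater than one. The set $\cP_p(\Omega)$ of probability measures on $\Omega$ with finite $p$-th moment carries the Wasserstein distance
\[
 W_p(\mu,\nu):=\min_\gamma\Big(\int\|x-y\|^p\di\gamma(x,y)\Big)^{1/p},
\]
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Let $\cK\subset\cP_p(\Omega)$ consist of the measures with density at most one. We study the metric projection
\[
 P\mu:=\argmin_{\sigma\in\cK}W_p(\mu,\sigma),\qquad\mu\in\cP_p(\Omega).
\]
The set $\cK$ is the congestion constraint in the crowd motion model of Maury, Roudneff-Chupin and Santambrogio \cite{mrs}.

Suppose for now that the norm is Euclidean. For $p=2$, the mapping $P$ is locally $\frac12$-H\"older by a result of Roudneff-Chupin; see De Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite[Corollary 5.3, Remark 5.1]{dmsv}, where Lipschitz continuity is posed as a problem. Di Marino, Farinelli and Naldi \cite{dfn} extended the H\"older estimate to proximal mappings of functionals convex along generalized geodesics. Adve and M\'esz\'aros \cite[Question (Q)]{am} asked, for general $p$, whether
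\begin{equation}\label{eq:Q}
 W_p(P\mu,P\nu)\le W_p(\mu,\nu)\qquad\text{for all }\mu,\nu\in\cP_p(\Omega).
\end{equation}
The quadratic case was solved in the recent preprint \cite{hz}.

\begin{thm}[Han, Zhu]\label{thm:hz}
If the norm is Euclidean and $p=2$, then \eqref{eq:Q} holds.
\end{thm}

For $d\ge2$, Adve and M\'esz\'aros disproved \eqref{eq:Q} in two extreme ranges: on $\R^d$ when $p-1<c/(d^2\log d)$, and on a suitable cone when $p\ge Cd$. They left open whether a restriction on $p$ is needed. We prove that \eqref{eq:Q} fails for every $p\ne2$, every $d\ge1$ and every $\Omega$, and that no multiplicative constant repairs it (Corollary~\ref{cor:Q}). In fact $P$ is not H\"older continuous with any exponent greater than
\begin{equation}\label{eq:alpha}
 \alpha(p,d):=\begin{cases}\dfrac p2,&1<p<2,\\[2mm]
 \dfrac{(p-1)(2d+p-2)}{dp(p-1)+p-2},&p>2.\end{cases}
\end{equation}
This number is less than one: in the second case the denominator exceeds the numerator by $(p-2)\big((d-1)(p-1)+1\big)$.

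One is thus led to ask how much continuity survives. Ba\v c\'ak and Kohlenbach \cite{bk} answered the analogous question in uniformly convex Banach spaces. They derived from the uniform convexity of the regularization term a variational inequality for the proximal point \cite[Proposition 3.3]{bk}, and from the uniform monotonicity of the duality mapping a modulus of continuity \cite[Theorem 3.10]{bk}. No smoothness is required, and power type $s$ gives the H\"older exponent $1/s$ \cite[Corollary 3.17]{bk}.

We carry this idea over to $\Omega=\R^d$. If the norm has a modulus of uniform convexity of power type $s\ge\max\{2,p\}$, we obtain a variational inequality for $P$ and deduce
\[
 W_p(P\mu,P\nu)\le W_p(\mu,\nu)+C\,W_p(\mu,\nu)^{1/s};
\]
see Theorem~\ref{thm:main}. We know of no earlier modulus of continuity for $P$ when $d\ge2$ and $p\neq2$. The obstacle is that $\cP_p(\R^d)$ is not uniformly convex, while the usual substitute, convexity along generalized geodesics \cite[Section 9.2]{ags}, relies on the quadratic Euclidean cost. We instead apply the monotonicity of the duality mapping pointwise, to bound the volume of the region in which two atoms of $\mu$ compete for space.

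For the Euclidean norm, our results place the best H\"older exponent valid in all dimensions in $[\frac12,\frac p2]$ if $p<2$, and in $[\frac1p,\frac2p]$ if $p>2$. We do not determine its exact value. A related but different problem, the stability of optimal maps for power costs with a fixed regular source, is treated by Mischler and Trevisan \cite{mt}.

\section{Preliminaries on uniform convexity and transport distances}\label{sec:pre}

We write $|x|$ for the Euclidean norm, $|A|$ for Lebesgue measure, and $B(x,r)$ for an open ball of $\|\cdot\|$. The radius of a ball of volume one is denoted by $R_*$. Absolutely continuous measures are identified with their densities, and $p'$ is the exponent conjugate to $p$.

Fix $s\ge\max\{2,p\}$ and assume that the norm is uniformly convex of \emph{power type} $s$: there is $c>0$ such that $1-\|\frac{x+y}2\|\ge c\|x-y\|^s$ whenever $\|x\|,\|y\|\le1$. For the Euclidean norm one can take $s=\max\{2,p\}$. We set $q:=s/(s-1)$, so that
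\begin{equation}\label{eq:q}
 0<q-1\le1\qquad\text{and}\qquad p-(p-1)q=1-(p-1)(q-1)\ge0.
\end{equation}
The letters $c,C$ denote positive constants which, unless stated otherwise, depend only on $d,p,s$ and the norm.

Put $h:=\|\cdot\|^p$. Its subdifferential is the duality mapping with gauge $pt^{p-1}$, and $|a^*|\le C\|a\|^{p-1}$ for $a^*\in\partial h(a)$. Uniform convexity will be used only through the following special case of \cite[Theorem 1]{xr}.

\begin{thm}[Xu, Roach]
If $\|a\|,\|b\|\le R$, $a^*\in\partial h(a)$ and $b^*\in\partial h(b)$, then
\begin{equation}\label{eq:mon}
 \langle a^*-b^*,a-b\rangle\ge cR^{p-s}\|a-b\|^s.
\end{equation}
\end{thm}

The definitions of $W_p$, $\cK$ and $P$ make sense for measures of any fixed finite mass. On $\R^d$ the dilation
\begin{equation}\label{eq:dil}
 \mu\mapsto\ell^d(\ell\,\mathrm{id})_\#\mu,\qquad\ell>0,
\end{equation}
preserves the density bound and multiplies $W_p$ by $\ell^{1+d/p}$. Hence it commutes with $P$, and allowing the mass to vary in a compact subset of $(0,\infty)$ affects only the constants.

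We also need a comparison with negative Sobolev norms, due to Peyre \cite{peyre} and Ledoux \cite{ledoux}.

\begin{lem}\label{lem:flux}
Let $\ell\in\{p,s\}$. Let $\beta_0,\beta_1$ be compactly supported measures of equal mass, with $\beta_0\ge\frac12\one_U$ for a Borel set $U$. If
\[
 \int f\di(\beta_1-\beta_0)\le M\|\nabla f\|_{L^{\ell'}(U)}\qquad\text{for all }f\in C_c^\infty(\R^d),
\]
then $W_\ell(\beta_0,\beta_1)\le CM$.
\end{lem}
\begin{proof}
By the Hahn--Banach theorem, the left-hand side equals $\int_U\langle\nabla f,v\rangle$ for a vector field $v$ with $\|v\|_{L^\ell(U)}\le M$. Thus $\beta_t:=(1-t)\beta_0+t\beta_1$ solves the continuity equation with momentum $v\one_U$. Since $\beta_t\ge\frac{1-t}2\one_U$, the velocity has norm at most $(\frac2{1-t})^{1/\ell'}M$ in $L^\ell(\beta_t)$. This is integrable over $(0,1)$, and by \cite[Theorem 8.3.1]{ags} its integral bounds the Euclidean $W_\ell$ distance.
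\end{proof}

\section{Results}

We keep the assumptions of Section~\ref{sec:pre}, and take $\Omega=\R^d$ until Corollary~\ref{cor:Q}. For $\sigma\in\cK$ define the \emph{excess}
\[
 D(\mu,\sigma):=W_p^p(\mu,\sigma)-\dist(\mu,\cK)^p.
\]
We first treat $\mu=\sum_{i=1}^Nm_i\delta_{x_i}$, with distinct points $x_i$ and $m_i>0$. No constant will depend on $\mu$. Given $\psi\in\R^N$, let
\[
 u_0:=0,\qquad u_i(z):=\psi_i-h(x_i-z)\quad(i\ge1),\qquad\pi:=\max_{j\ge0}u_j,\qquad G_j:=\pi-u_j.
\]
For distinct $i,j\ge1$, the function $u_i-u_j$ is strictly monotone on lines parallel to $x_i-x_j$, by \eqref{eq:mon}. Spheres are null sets as well. So for almost every $z$, the maximum $\pi(z)$ is attained at exactly one index $i(z)\ge0$. Put $E_i:=\{z: i(z)=i\}$.

The next lemma is the usual duality of semi-discrete transport; compare \cite{aha,lmss}.

\begin{lem}\label{lem:discrete}
One can choose $\psi_i=R_i^p$, with $0<R_i\le R_*$, so that the following hold, where $B_i:=B(x_i,R_i)$ and $E:=\bigcup_iB_i$.
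\begin{enumerate}
\item We have $|E_i|=m_i$ for $i\ge1$. The measure $\rho:=\one_E$ is a nearest point to $\mu$ in $\cK$, and $\dist(\mu,\cK)\le R_*$.
\item Let $\sigma\in\cK$, let $\sigma_j$ be the part of $\sigma$ coupled with $x_j$ by an optimal coupling, and let $\sigma_0:=1-\sigma$. Then
\begin{equation}\label{eq:D}
 D(\mu,\sigma)=\sum_{j\ge0}\int G_j\sigma_j.
\end{equation}
\item We have $|R_i-R_j|\le\|x_i-x_j\|$ for all $i,j\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\psi\mapsto\sum m_i\psi_i-\int\pi$ has partial derivatives $m_i-|E_i|$. It tends to $-\infty$ as $|\psi|\to\infty$, because $\int\pi\ge c(\max_i\psi_i)_+^{1+d/p}$. At a maximizer we have $|E_i|=m_i$. Hence $\psi_i>0$, $|E|=1$ and $R_i\le R_*$. For $\sigma$ as in (2),
\[
 W_p^p(\mu,\sigma)-\sum_{i\ge1}\int_{E_i}h(x_i-z)\di z=\int\pi-\sum_{j\ge1}\int u_j\sigma_j=\sum_{j\ge0}\int G_j\sigma_j\ge0.
\]
The sum on the left is the cost of a coupling of $\mu$ and $\rho$, and $E_i\subset B_i$. This proves (1) and (2). For (3), take $z\in E_i$ and put $a:=\|x_i-z\|\le R_i$ and $\ell:=\|x_i-x_j\|$. Then $u_j(z)\le u_i(z)$ gives $R_j^p\le R_i^p+(a+\ell)^p-a^p\le(R_i+\ell)^p$.
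\end{proof}

We fix this $\psi$. By \eqref{eq:D}, a competitor can differ cheaply from $\rho$ only where two of the functions $u_j$ are almost maximal. The next two lemmas use \eqref{eq:mon} to show that such points are rare. The first one deals with well separated atoms and with the boundary of $E$.

Set $w_j(z):=x_j-z$ for $j\ge1$, and $w_0:=0$. For $0\le t<(R/4)^p$, let $N_R(t)$ be the set of all $z$ for which there are indices $k\ge1$ and $n\ge0$ with
\begin{equation}\label{eq:N}
 G_k(z)\le t,\quad G_n(z)\le t,\quad\|w_k(z)\|\le2R,\quad\|w_n(z)-w_k(z)\|\ge\frac R{18}.
\end{equation}
For $t\ge(R/4)^p$, put $N_R(t):=\R^d$. These sets increase with $t$.

\begin{lem}\label{lem:edge}
If $Q$ is a cube of side $r\le R$, then $|N_R(t)\cap Q|\le Cr^{d-1}R^{1-p}t$.
\end{lem}
\begin{proof}
The case $t\ge(R/4)^p$ is trivial. In the other case we use only the form of the functions $u_j$, so after replacing them by $R^{-p}u_j(R\,\cdot)$ we may assume $R=1$. Let $\kappa>0$ be a small constant. Subdividing $Q$, we may assume that its diameter is at most $\kappa$. Cover the closed $2$-neighbourhood of $Q$ by a bounded number of sets $A$ of diameter at most $\kappa$, and fix a finite $\kappa$-net of the unit sphere.

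Let $z\in Q$ satisfy \eqref{eq:N}, and put $M:=\|w_n(z)-w_k(z)\|\ge\frac1{18}$. Choose $A\ni x_k$ and a point $e$ of the net within $\kappa$ of $(w_n(z)-w_k(z))/M$. For $z'\in Q$ and $x_{k'}\in A$, the vectors $a:=w_n(z')$ and $b:=w_{k'}(z')$ satisfy
\[
 \|a\|,\|b\|\le CM,\qquad\|a-b\|\ge M/2,\qquad\|(a-b)/M-e\|\le C\kappa.
\]
By \eqref{eq:mon}, for all $a^*\in\partial h(a)$ and $b^*\in\partial h(b)$,
\[
 \langle a^*-b^*,e\rangle\ge(c-C\kappa)M^{p-1}\ge c_1>0,
\]
once $\kappa$ is small enough. So $u_n-u_{k'}$ grows at rate at least $c_1$ along every segment in $Q$ with direction $e$. This includes $n=0$, as $\partial h(0)=\{0\}$.

Let $I:=\{k'\ge1:x_{k'}\in A\}$. Let $I'$ be the set of all $n'\ge0$ such that $u_{n'}-u_{k'}$ has this growth property for every $k'\in I$. The function
\[
 v:=\max_{n'\in I'}u_{n'}-\max_{k'\in I}u_{k'}=\max_{n'\in I'}\min_{k'\in I}(u_{n'}-u_{k'})
\]
depends only on $(A,e)$ and has the same growth property. By Fubini's theorem, $|Q\cap\{|v|\le t\}|\le Cr^{d-1}t$. Since $k\in I$ and $n\in I'$, both maxima lie in $[\pi(z)-t,\pi(z)]$ at our point $z$, whence $|v(z)|\le t$. It remains to sum over the boundedly many pairs $(A,e)$.
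\end{proof}

The second lemma deals with nearby atoms. Its proof smooths a maximum by a logarithm of a sum of exponentials, a standard device in stability estimates for optimal transport; see for instance \cite{mt}. For a cube $Q$ of side $r$, let $Q^*$ be its closed $3r$-neighbourhood.

\begin{lem}\label{lem:near}
Let $Q$ be a cube of side $R\le2R_*$, let $I:=\{j\ge1:x_j\in Q^*\}$, and let $\lambda\ge0$. Then
\[
 \int_{\{z\in Q:\,i(z)\in I\}}\max_{j\in I}\big[\lambda|x_j-x_{i(z)}|-G_j(z)\big]\di z\le CR^d\lambda^q.
\]
\end{lem}
\begin{proof}
Assume $I\neq\emptyset$ and put $V_\xi:=\max_{j\in I}(u_j+\langle\xi,x_j\rangle)$. If $i=i(z)$ and $j$ belong to $I$, then at $z$
\[
 \langle\xi,x_j-x_i\rangle-G_j\le V_\xi-V_0-\langle\xi,x_i\rangle\le V_\xi+V_{-\xi}-2V_0.
\]
The last expression is nonnegative everywhere. Taking for $\xi$ the $2d$ vectors $\pm\sqrt d\,\lambda e_l$, we see from \eqref{eq:q} that it suffices to prove
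\begin{equation}\label{eq:second}
 \int_Q(V_\xi+V_{-\xi}-2V_0)\le CR^{d+p}\big(R^{1-p}|\xi|\big)^q.
\end{equation}
By scaling and translation, we may assume that $R=1$ and that $Q$ is centered at the origin.

We first make $h$ strongly convex. Let $B$ be a closed ball of radius $C$ whose interior contains $Q^*-2\overline Q$, and let $H(\xi):=\max_{a\in B}(\langle\xi,a\rangle-h(a))$. By \eqref{eq:mon} and the monotonicity of the normal cone to $B$, the maximizer $\nabla H(\xi)$ is H\"older continuous in $\xi$ with exponent $\frac1{s-1}=q-1$. Convolution with an even mollifier at scale $\delta$ therefore gives a convex function $H_\delta$ with $|H_\delta-H|\le C\delta^q$ and $|\nabla^2H_\delta|\le C\delta^{q-2}$. Its conjugate $\tilde h$ is strongly convex with parameter $c\delta^{2-q}$, and $|\tilde h-h|\le C\delta^q$ on $B$.

For $\theta>0$ and $z\in2Q$ define
\[
 \tilde V(\xi,z):=\theta\log\sum_{j\in I}\exp\frac{\psi_j-\tilde h(x_j-z)+\langle\xi,x_j\rangle}\theta,
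\]
and let $\omega_j$ be the summands, normalized to have sum one. The field $T:=\nabla_\xi\tilde V=\sum\omega_jx_j$ is Lipschitz in $z$ and bounded by $C$. For almost every $z$,
\begin{align*}
 \dv_zT&=\frac1{2\theta}\sum_{i,j}\omega_i\omega_j\big\langle\nabla\tilde h(x_i-z)-\nabla\tilde h(x_j-z),x_i-x_j\big\rangle\\
 &\ge\frac{c\delta^{2-q}}{2\theta}\sum_{i,j}\omega_i\omega_j|x_i-x_j|^2=c\delta^{2-q}\Delta_\xi\tilde V.
\end{align*}
Let $\zeta\ge\one_Q$ be a fixed smooth function supported in $2Q$. Then $\int\zeta\dv_zT=-\int\langle\nabla\zeta,T\rangle\le C$. Hence the convex function $\xi\mapsto\int\zeta\tilde V(\xi,\cdot)$ has Hessian bounded by $C\delta^{q-2}$, uniformly in $\theta$. Letting $\theta\to0$ and returning from $\tilde h$ to $h$, we bound the left-hand side of \eqref{eq:second} by $C\delta^{q-2}|\xi|^2+C\delta^q$. Now take $\delta=|\xi|$.
\end{proof}

These two estimates yield the variational inequality.

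\begin{prop}\label{prop:var}
Let $\sigma\in\cK$ and $D:=D(\mu,\sigma)$. Then $W_p(\rho,\sigma)\le C(D^{1/p}+D^{1/s})$.
\end{prop}
\begin{proof}
\emph{Step 1: Moving $\sigma$ into $\overline E$.} Let $V$ be uniformly distributed in $B(0,1)$. Given $j\ge1$ and $z\in\R^d$, let $\hat z$ be the radial projection of $z$ onto $\overline{B_j}$, and put
\[
 \tau:=\min\{1,\|z-\hat z\|/R_j\},\qquad Y_t:=(1-t)\hat z+t\big(x_j+\tfrac12R_jV\big).
\]
Let $\sigma'$ be obtained from $\sigma$ by sending, for each $j\ge1$, the mass of $\sigma_j$ at $z$ to the random point $Y_\tau$. Since
\[
 \|Y_\tau-z\|^p\le3^p(\|z-x_j\|-R_j)_+^p\le3^pG_j(z),
\]
formula \eqref{eq:D} gives $W_p(\sigma,\sigma')\le3D^{1/p}$. We shall prove that
\begin{equation}\label{eq:goal}
 \int f\di(\sigma'-\rho)\le D+C\int_E|\nabla f|^q\qquad\text{for all }f\in C_c^\infty(\R^d).
\end{equation}
Optimizing over multiples of $f$ turns the right-hand side into $CD^{1/s}\|\nabla f\|_{L^q(E)}$. Lemma~\ref{lem:flux} then gives $W_p(\rho,\sigma')\le W_s(\rho,\sigma')\le CD^{1/s}$, as required.

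Fix $f$. Put $g_0:=0$ and, for $j\ge1$,
\[
 \chi_j:=\E f\big(x_j+\tfrac12R_jV\big),\qquad g_j(z):=\E f(Y_\tau)-\chi_j.
\]
Then $g_j=f-\chi_j$ on $B_j$, and $g_j=0$ outside $B(x_j,2R_j)$. We have $\int\sigma_j=|E_j|$ for $j\ge1$, and the nonnegative functions $\sigma_j$, $j\ge0$, sum to one. Therefore, by \eqref{eq:D},
\begin{equation}\label{eq:max}
\begin{split}
 \int f\di(\sigma'-\rho)-D&=\int\sum_{j\ge0}\sigma_j\big[g_j-g_{i(z)}-G_j\big]\di z\\
 &\le\int\max_{j\ge0}\big[g_j-g_{i(z)}-G_j\big]\di z.
\end{split}
\end{equation}

\emph{Step 2: A decomposition into scales.} The function $L(y):=\max_i(R_i-\|y-x_i\|)_+$ is $1$-Lipschitz and is positive exactly on $E$. By Lemma~\ref{lem:discrete}(3) we have $L(x_j)=R_j$, and so
\begin{equation}\label{eq:L}
 R_j-\|y-x_j\|\le L(y)\le2R_j\qquad\text{for }y\in B_j.
\end{equation}
In the rest of the proof, $r$ and $R$ are integer powers of two with $r\le R\le2R_*$. We say that $j$ has \emph{size} $R$ if $R/2<R_j\le R$. If $Q$ is the dyadic cube of side $r$ containing $z$, put
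\[
 M_{r,R}(z):=r^{-d}\int_{Q^*\cap\{r/8\le L\le2R\}}|\nabla f|.
\]
Jensen's inequality and the bounded overlap of the sets $Q^*$ give
\begin{equation}\label{eq:sum}
\begin{split}
 \sum_{r\le R}\Big(\frac rR\Big)^{1/2}\int M_{r,R}^q
 &\le C\int_E|\nabla f|^q\sum_{r\le8L}\ \sum_{R\ge L/2}\Big(\frac rR\Big)^{1/2}\\
 &\le C\int_E|\nabla f|^q,
\end{split}
\end{equation}
where the first sum runs over both $r$ and $R$.

Let $j$ have size $R$ and let $\|z-x_j\|<2R_j$. Then $|g_j(z)|\le CR\int_\tau^1\E|\nabla f(Y_t)|\di t$. Suppose that $t\ge\tau$ and $\frac r{2R}<t\le\frac rR$. The point $Y_t$ is uniformly distributed in a ball of radius $tR_j/2\ge r/8$. It satisfies $\|Y_t-z\|\le3r$ and $\|Y_t-x_j\|\le(1-\frac t2)R_j$, so that $r/8\le L(Y_t)\le2R$ by \eqref{eq:L}. Consequently,
\begin{equation}\label{eq:g}
 |g_j(z)|\le C_1\sum_{r:\,r\le R}rM_{r,R}(z).
\end{equation}

\emph{Step 3: Near indices.} Write $i=i(z)$. Call $j$ \emph{near} at $z$ if $u_j(z)>0$, which forces $i,j\ge1$, and $\|x_i-x_j\|\le R_i/8$. In this case $z\in B_i\cap B_j$, and $g_j(z)-g_i(z)=\chi_i-\chi_j$.

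Interpolate linearly between the centers and radii of $B(x_i,R_i/2)$ and $B(x_j,R_j/2)$. By Lemma~\ref{lem:discrete}(3), points move with speed at most $C|x_i-x_j|$, and the intermediate balls have radius at least $R_i/4$ and lie in $B(x_i,3R_i/4)$. If $i$ has size $R$, the latter ball is contained in $B(z,2R)\cap\{R/8\le L\le2R\}$. Hence
\[
 |\chi_i-\chi_j|\le CM_{R,R}(z)\,|x_i-x_j|.
\]
Moreover $x_i,x_j\in Q^*$, where $Q$ is the dyadic cube of side $R$ containing $z$. Apply Lemma~\ref{lem:near} on each such cube, with $\lambda$ the constant value of $CM_{R,R}$ on it. The near indices thus contribute at most $C\sum_R\int M_{R,R}^q$ to \eqref{eq:max}.

\emph{Step 4: The other indices.} Suppose that $j\ge0$ is not near at $z$. We have
\[
 g_j-g_i-G_j\le\big(|g_i|-\tfrac12G_j\big)_++\big(|g_j|-\tfrac12G_j\big)_+.
\]
Let $k\in\{i,j\}$ satisfy $g_k(z)\ne0$. Then $k\ge1$, $\|z-x_k\|<2R_k$ and $G_k(z)\le G_j(z)$. Let $R$ be the size of $k$. We claim that $z\in N_R(G_j(z))$.

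If $u_j(z)>0$, then $\|x_i-x_j\|>R_i/8$. Lemma~\ref{lem:discrete}(3) gives $\|x_i-x_j\|\ge R_k/9\ge R/18$, so \eqref{eq:N} holds with $\{k,n\}=\{i,j\}$. If $u_j(z)\le0$, then $G_0(z)\le G_j(z)$. Now either $\|z-x_k\|\ge R_k/2$, and \eqref{eq:N} holds with $n=0$, or else $G_j(z)\ge u_k(z)\ge\frac12R_k^p\ge(R/4)^p$. This proves the claim.

Put $\theta_{r,R}:=\frac18(r/R)^{1/2}$. For fixed $R$ these numbers sum to less than $\frac12$, so \eqref{eq:g} gives
\[
 |g_k(z)|-\tfrac12G_j(z)\le\sum_{r:\,r\le R}\big(C_1rM_{r,R}(z)-\theta_{r,R}G_j(z)\big).
\]
By the claim, a term of this sum can be positive only if $z$ belongs to
\[
 Z_{r,R}:=\big\{z: z\in N_R\big(C_1rM_{r,R}(z)/\theta_{r,R}\big)\big\}.
\]
So the indices which are not near contribute at most $2C_1\sum_{r\le R}\int_{Z_{r,R}}rM_{r,R}$ to \eqref{eq:max}. On a dyadic cube $Q$ of side $r$, the function $M_{r,R}$ has a constant value $M$. Lemma~\ref{lem:edge}, the inequality $\min\{1,a\}\le a^{q-1}$ and \eqref{eq:q} yield
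\begin{align*}
 \int_{Q\cap Z_{r,R}}rM_{r,R}&\le Cr^{d+1}M\min\Big\{1,\frac M{\theta_{r,R}R^{p-1}}\Big\}\\
 &\le Cr^dM^q\,\frac rR\,\theta_{r,R}^{1-q}\,R^{1-(p-1)(q-1)}\le C\Big(\frac rR\Big)^{1/2}\int_QM_{r,R}^q.
\end{align*}
The contributions of Steps 3 and 4 are therefore both controlled by \eqref{eq:sum}, and \eqref{eq:goal} follows.
\end{proof}

Here is our first main result.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, and let $\|\cdot\|$ be a norm on $\R^d$ which is uniformly convex of power type $s\ge\max\{2,p\}$. Every $\mu\in\cP_p(\R^d)$ has a unique projection $P\mu$, which is supported within distance $R_*$ of the support of $\mu$. For all $\sigma\in\cK$ and $\nu\in\cP_p(\R^d)$,
\begin{align}
 W_p(P\mu,\sigma)&\le C\big(D(\mu,\sigma)^{1/p}+D(\mu,\sigma)^{1/s}\big),\label{eq:var}\\
 W_p(P\mu,P\nu)&\le W_p(\mu,\nu)+C\,W_p(\mu,\nu)^{1/s}.\label{eq:holder}
\end{align}
\end{thm}
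\begin{proof}
Let first $\mu$ and $\nu$ be finitely supported. Lemma~\ref{lem:discrete} and Proposition~\ref{prop:var} give everything except \eqref{eq:holder}. Put $\eps:=W_p(\mu,\nu)$. If $\eps\ge1$, use $W_p(P\mu,P\nu)\le\eps+2R_*$. If $\eps\le1$, then
\[
 W_p(\mu,P\nu)\le\eps+\dist(\nu,\cK)\le2\eps+\dist(\mu,\cK).
\]
Since $\dist(\mu,\cK)\le R_*$, we get $D(\mu,P\nu)\le C\eps$, and \eqref{eq:holder} follows from \eqref{eq:var}.

Finitely supported measures are dense and $\cK$ is complete, so $P$ extends continuously to $\cP_p(\R^d)$. The identity $W_p(\mu,P\mu)=\dist(\mu,\cK)$ and both inequalities pass to the limit. So does the statement on supports, if the approximating atoms are taken in the support of $\mu$. Uniqueness follows from \eqref{eq:var}.
\end{proof}

\begin{rem}
For the Euclidean norm, the exponent $1/\max\{2,p\}$ in \eqref{eq:var} is optimal. Indeed, $D(\mu,\sigma)=W_p^p(P\mu,\sigma)$ when $\mu\in\cK$. If instead $\mu=\delta_0$ and $\sigma$ is the translate of $P\mu$ by a vector of length $\eps$, then $W_p(P\mu,\sigma)=\eps$ and $D(\mu,\sigma)=O(\eps^2)$.
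\end{rem}

The freedom to choose the norm allows us to treat some proximal mappings too, with a modulus independent of the step size as in \cite{bk}. We use the classical representation of a density as a marginal of a uniform measure in higher dimension.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main}, let $m=1+p/k$, where $k$ is a positive integer. Then
\[
 \prox_\lambda(\mu):=\argmin_\sigma\Big[\int\sigma^m+\frac1{p\lambda^{p-1}}W_p^p(\mu,\sigma)\Big],
\]
with $\sigma$ ranging over the densities in $\cP_p(\R^d)$, is well defined and satisfies \eqref{eq:holder}. The constant depends on $k$ but not on $\lambda\in(0,1]$.
\end{cor}
\begin{proof}
Equip $\R^d\times\R^k$ with the norm $(\|z\|^p+|y|^p)^{1/p}$. It satisfies \eqref{eq:mon}, since both factors do. If $\bar\sigma$ has first marginal $\sigma$, then
\[
 W_p^p(\mu\otimes\delta_0,\bar\sigma)=W_p^p(\mu,\sigma)+\int|y|^p\di\bar\sigma.
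\]
Given $\sigma$ and the constraint $\bar\sigma\le\Lambda$, the last integral is minimized by filling a centered ball in each fiber. Its minimum is $c_{k,p}\Lambda^{-p/k}\int\sigma^m$. Choose $\Lambda$ with $c_{k,p}\Lambda^{-p/k}=p\lambda^{p-1}$. Then $\prox_\lambda(\mu)$ is the first marginal of the projection of $\mu\otimes\delta_0$ onto $\{\bar\sigma\le\Lambda\}$. By a change of length scale, this projection satisfies \eqref{eq:holder} with constant $C\Lambda^{-(1-1/s)/(d+k)}$, which is bounded for $\lambda\le1$. Taking marginals is nonexpansive.
\end{proof}

We turn to the failure of Lipschitz continuity. From now on the norm is Euclidean. The following form of weak duality locates a projection approximately.

\begin{lem}\label{lem:cert}
Let $E\subset\R^d$ be compact, let $\pi\ge0$ be continuous and vanish outside $E$, and put $\psi(x):=\inf_z(|x-z|^p+\pi(z))$. Let $\gamma$ be a coupling of a compactly supported measure $\nu$ with $\one_E$, and let
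\[
 \delta:=\int\big[|x-z|^p+\pi(z)-\psi(x)\big]\di\gamma(x,z).
\]
Then $D(\nu,\one_E)+\int\pi\,(1-P\nu)\le\delta$, and both terms on the left are nonnegative.
\end{lem}
\begin{proof}
Subtract $W_p^p(\nu,P\nu)\ge\int\psi\di\nu-\int\pi\,P\nu$ from $W_p^p(\nu,\one_E)\le\delta+\int\psi\di\nu-\int\pi$.
\end{proof}

For a compact set $S$, let $S_\eta$ be its closed $\eta$-neighbourhood, $T_S$ a Borel nearest point map onto $S$, and
\[
 \pi_S:=\big(\eta^p-\dist(\cdot,S)^p\big)_+.
\]
For $\pi=\pi_S$ we have $\psi=\pi=\eta^p$ on $S$, and the integrand defining $\delta$ vanishes at $(T_Sz,z)$ for $z\in S_\eta$. Hence
\begin{equation}\label{eq:skin}
 P\big((T_S)_\#\one_{S_\eta}\big)=\one_{S_\eta}.
\end{equation}

\begin{thm}\label{thm:counter}
Let $d\ge1$ and $p\in(1,\infty)\setminus\{2\}$, and let $\alpha(p,d)<1$ be given by \eqref{eq:alpha}. There are $c>0$ and probability measures $\mu_n\ne\nu_n$, supported in a fixed ball, such that $W_p(\mu_n,\nu_n)\to0$ and
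\[
 W_p(P\mu_n,P\nu_n)\ge c\,W_p(\mu_n,\nu_n)^{\alpha(p,d)}.
\]
\end{thm}
\begin{proof}
The measures below have masses between two positive constants, and can be normalized by \eqref{eq:dil}. In both cases we first fix a large number $K$ and then let $\eps\to0$. Constants depend on $K$ only where a subscript says so.

\emph{Case 1: $p<2$.} Put $\eta:=K\eps^{2-p}$. Then $\eta\to0$ and $\eps/\eta^p\to0$, because $p(2-p)<1$. Let $e$ be a unit vector, $S:=\{|z|\le1+\eta\}$ and $E:=S_\eta$. For $t\in\{0,\eps\}$, let $\nu_t$ be the image of $\one_E$ under the map equal to $te$ on $\{|z|\le1\}$ and to $T_S$ elsewhere. Let $\gamma$ be the coupling induced by this map, and define
\begin{gather*}
 g(z):=1-|z-te|^p,\qquad\theta(z):=\Big(1-\frac{||z|-1|}\eta\Big)_+\big(|z|^p-|z-te|^p\big),\\
 \pi:=\pi_S+\max\{g,\theta\}.
\end{gather*}
The function $\theta$ vanishes outside the interior of $S$, is bounded by $Ct$, and is $(Ct/\eta)$-Lipschitz. For $|z|\le2$, the difference $g-\theta$ is within $C(t/\eta)\,||z|-1|$ of $1-|z|^p$. For $|z|>2$ we have $g<0=\theta$. So for small $\eps$, the maximum equals $g$ on the unit ball and $\theta$ outside it. In particular $\pi=\pi_S$ outside the interior of $S$. Also $\pi\ge0$, since $Ct\le\eta^p$.

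For $x\in S$, the infimum defining $\psi(x)$ may be taken over $S$. Indeed, if $z\notin S$ and the segment $[x,z]$ leaves $S$ at $z'$, then
\[
 |x-z|^p+\pi(z)\ge|x-z'|^p+|z'-z|^p+\pi_S(z)\ge|x-z'|^p+\pi(z').
\]
From $\pi\ge\eta^p+g$ and $\pi\ge\eta^p+\theta$ on $S$ we now obtain, respectively,
\[
 \psi(te)\ge\eta^p+1\qquad\text{and}\qquad\psi(x)\ge\eta^p+\theta(x)-(Ct/\eta)^{p'}\quad(x\in S).
\]
For $\gamma$-almost every $(x,z)$, the quantity $|x-z|^p+\pi(z)$ equals $\eta^p+1$ if $|z|\le1$, and $\eta^p+\theta(x)$ otherwise. The second alternative has mass at most $C\eta$. Therefore $\delta\le C\eta(t/\eta)^{p'}$, and Lemma~\ref{lem:cert} gives
\[
 P\nu_0=\one_E,\qquad D(\nu_\eps,\one_E)\le CK^{1-p'}\eps^2.
\]
By \eqref{eq:var} with $s=2$, we can fix $K$ so that $W_p(P\nu_\eps,\one_E)\le\frac12|E|^{1/p}\eps$ for small $\eps$.

Let $\mu$ be the translate of $\nu_0$ by $\eps e$. Then $P\mu$ is the translate of $\one_E$, which is at distance $|E|^{1/p}\eps$ from $\one_E$. On the other hand, $\mu$ and $\nu_\eps$ share their atom at $\eps e$, and the remaining mass is at most $C\eta$. Hence
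\[
 W_p(P\mu,P\nu_\eps)\ge c\eps,\qquad W_p(\mu,\nu_\eps)\le C\eta^{1/p}\eps=C_K\eps^{2/p}.
\]

\emph{Case 2: $p>2$.} Define $\eta$ by $\eta^{d(p-1)}=K\eps^{p-2}$. Then $\eta\to0$ and $\eps/\eta^d\to0$. Write points as $(t,y)\in\R\times\R^{d-1}$, and let $B$ be the closed unit ball of $\R^{d-1}$. For $d=1$ this is a point of measure one. For $a\in\{0,\eps\}$ consider two cylinders joined by a thin tube,
\[
 S^a:=\Big(\big([a,1]\cup[2,3+a]\big)\times B\Big)\cup\big([1,2]\times\eta B\big),
\]
and put $E^a:=(S^a)_\eta$ and $\mu_a:=(T_{S^a})_\#\one_{E^a}$. By \eqref{eq:skin}, $P\mu_a=\one_{E^a}$. We abbreviate $S:=S^0$ and $E:=E^0$.

Choose the two nearest point maps to agree on the slab $\{\frac12\le t\le\frac52\}$. Then $\mu_0=\mu_\eps$ on this slab, while outside it
\[
 \mu_a=(\delta_a+\delta_{3+a})\otimes\Gamma+\one_{(a,1/2)\cup(5/2,3+a)}\otimes\Sigma.
\]
Here $\Gamma$ has mass at most $C\eta$, and $\Sigma$ is the sum of $\one_B$ and a uniform measure on $\partial B$ of mass at most $C\eta$, the latter being absent if $d=1$. Let $\overline\Sigma$ be the uniform measure on $B$ with the same mass as $\Sigma$, and define
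\[
 \omega:=\frac\eps\eta\big(\one_{(3-\eta,3)}-\one_{(0,\eta)}\big),\qquad\tilde\nu:=\mu_0+\omega\otimes\Sigma,\qquad\nu:=\mu_0+\omega\otimes\overline\Sigma.
\]
These are positive measures for small $\eps$. We show that $\nu$ is close to $\mu_\eps$, whereas $P\nu$ is close to $P\mu_0$.

The increasing affine maps $[0,\eta]\to[\eps,\eta]$ and $[3-\eta,3]\to[3-\eta,3+\eps]$ in the variable $t$ carry $\tilde\nu$ to $\mu_\eps$. Thus $W_p(\tilde\nu,\mu_\eps)\le C\eta^{1/p}\eps$. The averages of a smooth function over $\partial B$ and over $B$ differ by at most $C$ times the integral over $B$ of the length of its gradient. With $U:=\{\omega\ne0\}\times B$, this gives
\[
 \int f\di(\tilde\nu-\nu)\le C\eps\int_U|\nabla f|\le C\eps\eta^{1/p}\|\nabla f\|_{L^{p'}(U)}.
\]
Since $\nu\ge\frac12\one_U$, Lemma~\ref{lem:flux} and the triangle inequality yield
\begin{equation}\label{eq:input}
 W_p^p(\nu,\mu_\eps)\le C\eta\eps^p=C_K\,\eps^{\,p+\frac{p-2}{d(p-1)}}.
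\end{equation}

Next write $\nu=(T_S)_\#\one_{E\setminus S}+\beta$, where $\beta:=\one_S+\omega\otimes\overline\Sigma\ge0$. Let $b$ be the continuous function equal to $1$ on $[0,\frac12]\cup[\frac52,3]$, equal to $\eta$ on $[1,2]$, and affine in between. The curves $t\mapsto(t,b(t)y)$, $y\in B$, stay in $S$ and have bounded speed. Integrating along them, and using H\"older's inequality and $b\ge\eta$, we find
\[
 \int f\di(\beta-\one_S)\le C\eps\int_0^3\!\!\int_B|\nabla f(t,b(t)y)|\di y\di t\le C\eps\eta^{-\frac{d-1}{p'}}\|\nabla f\|_{L^{p'}(S)}.
\]
Apply Lemma~\ref{lem:cert} with $\pi=\pi_S$, coupling $\one_{E\setminus S}$ through $T_S$ and $\one_S$ optimally with $\beta$. By Lemma~\ref{lem:flux},
\[
 \int\pi_S\,(1-P\nu)\le W_p^p(\beta,\one_S)\le C\eps^p\eta^{-(d-1)(p-1)}=CK^{-1}\eps^2\eta^{p-1}.
\]
Put $r:=\eps/\sqrt K$. On $S_{\eta-r}$ we have $\pi_S\ge\eta^{p-1}r$. Also $|E\setminus S_{\eta-r}|\le Cr$, because $S$ is a union of three convex sets of bounded diameter. Consequently
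\begin{equation}\label{eq:tv}
 \sup_A\big|P\nu(A)-|A\cap E|\big|=\int_E(1-P\nu)\le Cr+\frac{C\eps^2}{Kr}\le\frac{C\eps}{\sqrt K},
\end{equation}
where $A$ ranges over the Borel sets.

Let $F$ and $F_a$ be the distribution functions of the coordinate $t$ under $P\nu$ and $\one_{E^a}$. On $[1,2]$ we have $F_0-F_\eps=\eps\Sigma(B)$. By \eqref{eq:tv} we can fix $K$ so that $F\ge F_\eps+c\eps$ on $[1,2]$. On $[\frac54,\frac74]$ the function $F_\eps$ is affine with slope $(2\eta)^{d-1}|B|$, and $\eps\eta^{1-d}\to0$. So the monotone rearrangement $F^{-1}\circ F_\eps$ moves every $t\in[\frac32,\frac74]$ to the left by at least $c\eps\eta^{1-d}$. This rearrangement is optimal on the line, and passing to a marginal does not increase $W_p$. Therefore
\[
 W_p^p(P\nu,P\mu_\eps)\ge c\,\eta^{d-1}\big(\eps\eta^{1-d}\big)^p=c_K\,\eps^{\,2+\frac{p-2}d}.
\]
Comparison with \eqref{eq:input} gives the exponent $\alpha(p,d)$.
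\end{proof}

We can now answer the question of Adve and M\'esz\'aros.

\begin{cor}\label{cor:Q}
Let $d\ge1$ and $1<p<\infty$, and let $\Omega$ be a closed convex subset of the Euclidean space $\R^d$ with $|\Omega|>1$. The following are equivalent for the projection of $\cP_p(\Omega)$ onto $\cK$:
\begin{enumerate}
\item it is nonexpansive;
\item it is Lipschitz on bounded sets;
\item $p=2$.
\end{enumerate}
If $p\ne2$, it is not H\"older continuous on bounded sets with any exponent greater than $\alpha(p,d)$.
\end{cor}
\begin{proof}
In view of Theorem~\ref{thm:hz}, only the last assertion needs proof. We keep the symbol $P$ for the projection on $\R^d$. Choose a ball $B(x,3r)\subset\Omega$ with $|\Omega\setminus B(x,3r)|>1$. By Theorem~\ref{thm:main}, the measures of Theorem~\ref{thm:counter} and their projections are supported in one ball. After a fixed dilation \eqref{eq:dil} and a translation, they are all supported in $B(x,r)$ and have mass $m<1$. Choose a bounded Borel set $A\subset\Omega\setminus B(x,3r)$ with $|A|=1-m$.

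Restricting a coupling to the part issuing from $\mu_n$ shows that $\mu_n+\one_A$ is at distance at least $W_p(\mu_n,P\mu_n)$ from every probability density bounded by one. Hence $P(\mu_n+\one_A)=P\mu_n+\one_A$. This measure is supported in $\Omega$, so it is also the unique projection within $\cP_p(\Omega)$. The same holds for $\nu_n$.

Finally, adding $\one_A$ does not change the distance between two measures of equal mass on $B(x,r)$. Indeed, a coupling which sends some mass from the ball to $A$ sends an equal mass back, each over a distance of at least $2r$, and coupling these two portions directly is cheaper. So the estimate of Theorem~\ref{thm:counter} holds for $\mu_n+\one_A$ and $\nu_n+\one_A$.
\end{proof}

\end{document}
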